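# A short proof of Wilks' theorems in the β-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Li, Xu, Yang and Zhu proved that the normalized log-likelihood ratio statistic in the β-model is asymptotically standard normal under specified and homogeneous null hypotheses of growing dimension. We give a short, self-contained proof of a stronger result. If every edge has variance at least $1/b_n$, the normal limit holds for any null defined by $k$ independent linear equations, provided that $b_n=o(k^{1/2})$. The proof works at the one-step estimator, where one sum of fourth powers controls both the existence of the maximum likelihood estimator and the error of the quadratic approximation. The same lemmas give the chi-square limits for a fixed number of tested parameters and the corresponding results in the Bradley–Terry model.

**Key words:** β-model; Bradley–Terry model; Likelihood ratio statistic; Lindeberg replacement; One-step estimator; Wilks' theorem.

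## 1 Introduction

In the β-model [Chatterjee, Diaconis and Sly (2011)], the edge indicators $a_{ij}$, $1\le i<j\le n$, of an undirected graph are independent, with

$$
p_{ij}=\mathbb P(a_{ij}=1)=\frac{\exp(\beta_i+\beta_j)}{1+\exp(\beta_i+\beta_j)}. \tag{1}
$$

Each new node brings a new parameter, so the theorem of Wilks (1938) does not apply. Yan et al. (2022) showed that its conclusion nevertheless survives. Their main theorem gives a normal limit for the log-likelihood ratio statistic under the specified null $\beta_i=\beta_i^0$, $i\le r$, and under the homogeneous null $\beta_1=\cdots=\beta_r$, as $r\to\infty$.

Their proof rests on nine lemmas and treats the two nulls separately. It uses entrywise approximations to inverse information matrices, Newton–Kantorovich bounds, coordinatewise expansions of the maximum likelihood estimators (MLEs), and a long martingale calculation. The present proof needs none of these. We obtain the following results.

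- The normal limit holds for every affine null of codimension $k$ when $b_n=o(k^{1/2})$, where $1/b_n$ is the smallest edge variance. This contains both parts of their main theorem.
- For a null involving a fixed number of nodes, the chi-square limit holds when $b_n=o(n^{1/3})$.
- Both statements hold in the Bradley–Terry model.

The main idea is to maximize the likelihood starting from the one-step estimator. The squared norm of the standardized score is of order $n$ at the true parameter, but it is $O_p(b_n)$ after one Newton step. From there, concavity alone shows that the maximum exists and that little likelihood remains to be gained. The one-step estimator is linear in the edges, so the remaining terms are explicit polynomials in independent variables.

### 1.1 Related work

Consistency and asymptotic normality of the MLE are due to Chatterjee, Diaconis and Sly (2011) and Yan and Xu (2013). The closest work to ours is Yan et al. (2022) and its successor, Yan et al. (2025), which keeps the same conditions and method for the main theorem. Nandy and Bhattacharya (2023) treat the simple null in the hypergraph β-model with bounded parameters, and Pan, Wang and Yan (2025) treat directed graphs. For likelihood ratios in other models of growing dimension, see Portnoy (1988), Spokoiny (2025) and Chardon, Pathak and Zhivotovskiy (2026). The last paper also states logistic likelihood ratios in terms of subspaces, as we do.

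Our tools have precedents. One-step estimators are classical. Han, Luo and Xu (2026) prove consistency in the Bradley–Terry model by analyzing the likelihood around a point one preconditioned gradient step from the truth. Vojnović and Wang (2026) prove existence of the MLE by projecting the centered outcomes and bounding leverages. Lemma 2 below is the usual concavity argument [Fahrmeir and Kaufmann (1985)], combined with the self-concordance of the logistic likelihood [Bach (2010)]. Lemma 4 is the replacement method of Lindeberg (1922), applied to polynomials as in Rotar' (1979) and Mossel, O'Donnell and Oleszkiewicz (2010); see also de Jong (1987). Our contribution is to combine these tools so that the whole remainder is bounded through a single fourth-power sum. Apart from elementary facts, the only result used without proof is the Efron–Stein inequality.

Sections 2 and 3 state the theorems for the two models, and Section 4 is a brief discussion. All proofs are in Section 5. The proof of the main theorem is complete at the end of Section 5.2.

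## 2 Wilks' theorems for the β-model

The log-likelihood under (1) is

$$
\ell(\boldsymbol\beta)=\sum_{i<j}\big[a_{ij}(\beta_i+\beta_j)-\log\{1+\exp(\beta_i+\beta_j)\}\big].
$$

From now on $\boldsymbol\beta$ is the true parameter. Put

$$
v_{ij}=p_{ij}(1-p_{ij}),\qquad b_n=\max_{i<j}v_{ij}^{-1},\qquad c_n=\min_{i<j}v_{ij}^{-1},
$$

so that $4\le c_n\le b_n$.

The null space $\Theta_0$ is a nonrandom affine subspace of $\mathbb R^n$ that contains $\boldsymbol\beta$ and has codimension $k\ge1$. All of these may depend on $n$, and limits are taken as $n\to\infty$. Let $\widehat{\boldsymbol\beta}$ and $\widehat{\boldsymbol\beta}^0$ maximize $\ell$ over $\mathbb R^n$ and $\Theta_0$, respectively, and set

$$
\Lambda_n=2\{\ell(\widehat{\boldsymbol\beta})-\ell(\widehat{\boldsymbol\beta}^0)\}.
$$

If a maximizer fails to exist, $\Lambda_n$ may be given any value.

**Theorem 1.** *If $b_n=o(k^{1/2})$, then both MLEs exist and are unique with probability tending to one, and*

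$$
\frac{\Lambda_n-k}{\sqrt{2k}}\xrightarrow{L}N(0,1).
$$

The main theorem of Yan et al. (2022), their Theorem 1, is a special case.

**Corollary 1.** *We have $(\Lambda_n-r)/\sqrt{2r}\xrightarrow{L}N(0,1)$ in each of the following cases.*

*(a) The null is $\beta_i=\beta_i^0$ for $i=1,\dots,r$, and $b_n^5/c_n^2=o(r^{1/2}/(\log n)^2)$.*

*(b) The null is $\beta_1=\cdots=\beta_r$, and $b_n^{15}/c_n^9=o(r^{1/2}/(\log n)^3)$.*

Indeed, $4\le c_n\le b_n$, so either condition gives $b_n=o(r^{1/2})$ and $r\to\infty$. Theorem 1 then applies with $k=r$ in (a) and $k=r-1$ in (b). The difference between $r$ and $r-1$ does not affect the limit.

For bounded $b_n$, Theorem 1 lets $r$ diverge arbitrarily slowly. For $r\asymp n$, it allows edge probabilities of any order larger than $n^{-1/2}$, whereas condition (a) requires an order larger than $n^{-1/6}$.

The proof has two parts. Lemma 3 shows that, over any subspace, twice the maximal gain in log-likelihood equals the squared norm of a projection of the noise, up to $O_p(b_n)$. By Pythagoras' theorem, $\Lambda_n$ is then the squared norm of a $k$-dimensional projection, up to the same error. Lemma 4 compares this squared norm with its Gaussian counterpart, which is exactly $\chi_k^2$.

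We next consider nulls of fixed dimension.

**Theorem 2.** *Fix $1\le k\le r$, and let $\Theta_0$ be defined by $k$ independent linear equations in $\beta_1,\dots,\beta_r$. If $b_n=o(n^{1/3})$, then $\Lambda_n\xrightarrow{L}\chi_k^2$.*

This contains Theorem 2 of Yan et al. (2022), which covers the specified and homogeneous nulls under $b_n^3/c_n=o(n^{1/6}/\log n)$.

## 3 Wilks' theorems for the Bradley–Terry model

In the model of Bradley and Terry (1952), subjects $i$ and $j$ are compared $N_{ij}$ times. We assume $1\le N_{ij}\le K$ for a constant $K$. The comparisons are independent, and $i$ beats $j$ with probability (1), with $\beta_i-\beta_j$ in place of $\beta_i+\beta_j$. The parameter space is $\{\boldsymbol\beta:\beta_1=0\}$, and codimension is measured within it. The quantities $b_n$, $c_n$ and $\Lambda_n$ are defined as before.

**Theorem 3.** *Theorems 1 and 2 hold in the Bradley–Terry model.*

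This contains Theorems 3 and 4 of Yan et al. (2022). Their respective conditions are $b_n^7/c_n^4=o(r^{1/2}/(\log n)^2)$ and $b_n^{11}/c_n^6=o(n^{1/2}/(\log n)^{5/2})$.

Theorem 3 also gives the limit $\chi_{r-1}^2$ under the specified null $\beta_i=\beta_i^0$, $i=2,\dots,r$, with $r$ fixed. This disagrees with Yan et al. (2022, 2025), who argue from an informal expansion and simulations that the limit is not chi-square. As a check, consider the null $\beta_2=\beta_3=0$, which says that three subjects are equally strong. After a change of reference subject it is a homogeneous null, and their own Theorem 4 gives the limit $\chi_2^2$.

## 4 Discussion

The proof of Theorem 1 uses the graph structure only through the norm comparison in Lemma 1. It should therefore adapt to other logistic models for which a similar inequality is available. Theorem 2 uses one further fact: directions orthogonal to the null space are concentrated on the edges at the tested nodes. We do not claim that the conditions on $b_n$ are optimal, and we have not treated incomplete comparison designs.

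## 5 Appendix

The letters $e,f$ denote unordered pairs of distinct nodes. Let $X\theta=(\theta_i+\theta_j)_{i<j}$, which defines an injective linear map for $n\ge3$. Put

$$
M=X\mathbb R^n,\qquad M_0=X(\Theta_0-\boldsymbol\beta).
$$

Then $M_0$ is a linear subspace of $M$ of codimension $k$. For vectors indexed by pairs, we use

$$
\langle y,u\rangle=\sum_e v_ey_eu_e,\qquad \|y\|^2=\langle y,y\rangle,\qquad \|y\|_\infty=\max_e|y_e|.
$$

Orthogonality always refers to $\langle\cdot,\cdot\rangle$, while $y^\top u=\sum_e y_eu_e$ is the unweighted product. Let $\bar a_e=a_e-p_e$. Since $|\bar a_e|\le1$, we have $\mathbb E|\bar a_e|^m\le v_e$ for all $m\ge2$.

Let $\pi=X\boldsymbol\beta$, $\psi(t)=\log(1+\exp t)$ and $\mu=\psi'$. Then $\ell(\boldsymbol\beta+\theta)-\ell(\boldsymbol\beta)=F(X\theta)$, where

$$
F(y)=\sum_e\{a_ey_e-\psi(\pi_e+y_e)+\psi(\pi_e)\}
$$

is strictly concave. Hence $\Lambda_n=2(\max_M F-\max_{M_0}F)$.

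We have $\mu''=\mu'(1-2\mu)$ and $\mu'''=\mu'(1-6\mu')$, with $0<\mu'\le1/4$. Therefore

$$
|\mu''|\le\mu',\qquad |\mu'''|\le\mu',\qquad \exp(-|t|)\,v_e\le\mu'(\pi_e+t)\le\exp(|t|)\,v_e, \tag{2}
$$

where the last bounds follow from $|(\log\mu')'|\le1$. Since $\partial F/\partial y_e=a_e-\mu(\pi_e+y_e)$, Taylor's theorem and (2) give, for every $u$,

$$
\big|\nabla F(y)^\top u-\bar a^\top u+\langle y,u\rangle\big|\le\sum_e v_ey_e^2|u_e|\qquad\text{if }\|y\|_\infty\le\tfrac12. \tag{3}
$$

Finally, set

$$
\eta=\frac{27b_n}{n-2}.
$$

The hypotheses of each theorem imply $b_n=o(n^{1/2})$, which we assume throughout. Thus $n\eta=O(b_n)$ and $n\eta^2\to0$. We take $n$ large enough that $n\ge5$ and $\eta\le1$.

### 5.1 Proofs for Theorem 1

We use four lemmas, which are proved in Section 5.2.

**Lemma 1.** *For $y\in M$ and $m\in\{2,4\}$, we have $\|y\|_\infty^m\le\eta\sum_e v_e|y_e|^m$.*

Let $H$ be a nonrandom linear subspace of $M$, with orthonormal basis $(\phi^s)$ and orthogonal projection $P_H$. Put $h_{ef}=\sum_s\phi_e^s\phi_f^s$. By orthonormality,

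$$
\sum_f v_fh_{ef}w_f=(P_Hw)_e,\qquad \sum_f v_fh_{ef}^2=h_{ee},\qquad \sum_e v_eh_{ee}=\dim H\le n. \tag{4}
$$

The vector $(h_{ef})_f$ lies in $H$, so Lemma 1 gives $h_{ef}^2\le\eta h_{ee}$. Taking $f=e$ shows that $h_{ee}\le\eta$. Hence

$$
h_{ef}^2\le\eta h_{ee}\le\eta^2. \tag{5}
$$

If the $\zeta_f$ are independent and centered, with second and fourth moments at most $v_f$, then (4) and (5) yield

$$
\mathbb E\Big(\sum_f h_{ef}\zeta_f\Big)^4\le3h_{ee}^2+\sum_f v_fh_{ef}^4\le4h_{ee}^2. \tag{6}
$$

The Newton step for $F$ on $H$, started at the origin, is

$$
x=x^H=\sum_s(\bar a^\top\phi^s)\phi^s,\qquad\text{that is,}\qquad x_e=\sum_f h_{ef}\bar a_f.
$$

It satisfies $\mathbb Ex_e^2=h_{ee}\le\eta$ and

$$
\langle x,u\rangle=\bar a^\top u\quad(u\in H),\qquad \|x\|^2=\sum_s(\bar a^\top\phi^s)^2=\sum_{e,f}h_{ef}\bar a_e\bar a_f. \tag{7}
$$

The next lemma is deterministic. It says that a point with a small gradient is close to the maximum.

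**Lemma 2.** *For $y\in H$, let*

$$
\delta=\max\{\nabla F(y)^\top u:u\in H,\ \|u\|\le1\},\qquad \varepsilon=\|y\|_\infty+4\eta^{1/2}\delta.
$$

*If $\varepsilon\le1/2$, then $F$ has a unique maximizer $\widehat y$ on $H$. Moreover, $\|\widehat y-y\|\le4\delta$, $\|\widehat y\|_\infty\le\varepsilon$, and*

$$
\exp(-\varepsilon)\,\delta^2\le2\{F(\widehat y)-F(y)\}\le\exp(\varepsilon)\,\delta^2.
$$

**Lemma 3.** *With probability tending to one, $F$ has a unique maximizer $\widehat y$ on $H$. It satisfies*

$$
2F(\widehat y)=\|x^H\|^2+O_p(b_n),\qquad \|\widehat y-x^H\|^2=O_p(b_n),\qquad \|\widehat y\|_\infty=o_p(1).
$$

**Lemma 4.** *If $\dim H=k\ge1$, then for every real $t$,*

$$
\left|\mathbb E\exp\Big(\mathrm it\,\frac{\|x^H\|^2-k}{\sqrt{2k}}\Big)-\mathbb E\exp\Big(\mathrm it\,\frac{\chi_k^2-k}{\sqrt{2k}}\Big)\right|\le(2|t|+3|t|^3)\,\eta^{1/2}.
$$

*Proof of Theorem 1.* Apply Lemma 3 to $M$ and to $M_0$. This gives the existence and uniqueness of both MLEs. Let $H$ be the orthogonal complement of $M_0$ in $M$, so that $\dim H=k$. By (7),

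$$
\Lambda_n=\|x^M\|^2-\|x^{M_0}\|^2+O_p(b_n)=\|x^H\|^2+o_p(k^{1/2}).
$$

Since $4\le b_n=o(k^{1/2})$, we have $k\to\infty$, and hence $(\chi_k^2-k)/\sqrt{2k}\xrightarrow{L}N(0,1)$. As $\eta\to0$, Lemma 4 gives the same limit for $(\|x^H\|^2-k)/\sqrt{2k}$. ∎

### 5.2 Proofs of the supporting lemmas

*Proof of Lemma 1.* Fix a pair $\{i,j\}$. For distinct nodes $i',j'\notin\{i,j\}$, we have $y_{ij}=y_{ii'}-y_{i'j'}+y_{j'j}$, and so

$$
|y_{ij}|^m\le27\big(|y_{ii'}|^m+|y_{i'j'}|^m+|y_{j'j}|^m\big).
$$

Average over the $(n-2)(n-3)$ choices of $(i',j')$. Each pair of nodes appears on the right at most $\max(n-3,2)=n-3$ times. Therefore $|y_{ij}|^m\le27(n-2)^{-1}\sum_e|y_e|^m$. It remains to use $1\le b_nv_e$. ∎

*Proof of Lemma 2.* Uniqueness follows from strict concavity, and $\widehat y=y$ if $\delta=0$. Suppose that $\delta>0$, and take $u\in H$ with $\|u\|\le4\delta$. By Lemma 1, the segment from $y$ to $y+u$ lies in $\{\|\cdot\|_\infty\le\varepsilon\}$. Taylor's theorem and (2) give

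$$
F(y+u)-F(y)=\nabla F(y)^\top u-\tfrac12\lambda\|u\|^2\qquad\text{for some }\lambda\in[\exp(-\varepsilon),\exp(\varepsilon)]. \tag{8}
$$

When $\|u\|=4\delta$, the right side is at most $\{4-8\exp(-1/2)\}\delta^2<0$. By concavity, the maximum over $H$ is attained inside this ball. This gives the bounds on $\|\widehat y-y\|$ and $\|\widehat y\|_\infty$.

The right side of (8) is at most $\delta\|u\|-\frac12\exp(-\varepsilon)\|u\|^2\le\frac12\exp(\varepsilon)\delta^2$, which is the upper bound. For the lower bound, take $u=\exp(-\varepsilon)\delta u^*$ in (8), where $u^*$ is the unit vector attaining $\delta$. ∎

*Proof of Lemma 3.* Write $x=x^H$, and put

$$
R=\sum_e v_ex_e^4,\qquad T=\sum_e v_e(1-2p_e)x_e^3.
$$

By (4)–(6),

$$
\mathbb ER\le4\sum_e v_eh_{ee}^2\le4n\eta. \tag{9}
$$

Thus $R=O_p(b_n)$ and $\eta R=o_p(1)$.

*Step 1. We reduce the problem to $T$.* Let $\varepsilon_n=(\eta R)^{1/4}+4(\eta R)^{1/2}=o_p(1)$, and work on the event $\{\varepsilon_n\le1/2\}$. Lemma 1 gives $\|x\|_\infty\le(\eta R)^{1/4}$. By (3), (7) and the Cauchy–Schwarz inequality,

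$$
|\nabla F(x)^\top u|\le\sum_e v_ex_e^2|u_e|\le R^{1/2}\|u\|\qquad(u\in H).
$$

So Lemma 2 applies at $y=x$, with $\delta^2\le R$ and $\varepsilon\le\varepsilon_n$. The maximizer exists and satisfies

$$
\|\widehat y-x\|^2\le16R,\qquad \|\widehat y\|_\infty\le\varepsilon_n,\qquad 0\le F(\widehat y)-F(x)\le R.
$$

Next expand $F(x)$ at the origin, using (2) for the fourth-order remainder. Since $\bar a^\top x=\|x\|^2$, we obtain

$$
\big|F(x)-\tfrac12\|x\|^2+\tfrac16T\big|\le R.
$$

It remains to prove that $T=O_p(b_n)$.

*Step 2. We bound the mean and variance of $T$.* By independence, (4) and (5), we have $|\mathbb Ex_e^3|\le\sum_f v_f|h_{ef}|^3\le\eta h_{ee}$. Hence $|\mathbb ET|\le n\eta$.

For a function of independent Bernoulli variables, the Efron–Stein inequality [Efron and Stein (1981); Boucheron, Lugosi and Massart (2013, Theorem 3.1)] reads

$$
\operatorname{Var}(T)\le\sum_f v_f\,\mathbb E\Delta_f^2,
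$$

where $\Delta_f$ is the change in $T$ when $a_f$ is replaced by $1-a_f$. This replacement adds $(1-2a_f)h_{ef}$ to each $x_e$. Put $w_e=(1-2p_e)x_e^2$. Expanding the cubes and using (4), we get

$$
|\Delta_f|\le3|(P_Hw)_f|+Z_f,\qquad Z_f=\sum_e v_eh_{ef}^2\,(3|x_e|+|h_{ef}|).
$$

Because $P_H$ is an orthogonal projection, $\sum_f v_f(P_Hw)_f^2\le\|w\|^2\le R$. Because $\mathbb Ex_e^2\le1$ and $|h_{ef}|\le1$, Minkowski's inequality and (4) give $(\mathbb EZ_f^2)^{1/2}\le4h_{ff}$. By (9),

$$
\operatorname{Var}(T)\le18\,\mathbb ER+32\sum_f v_fh_{ff}^2\le104\,n\eta.
$$

Both the mean and the variance of $T$ are $O(b_n)$. Since $b_n\ge4$, it follows that $T=O_p(b_n)$. ∎

*Proof of Lemma 4.* Let $g_e\sim N(0,v_e)$ be independent of one another and of the graph. Since $v_e\le1/4$, we have $\mathbb Eg_e^4\le v_e$, and then $\mathbb E|g_e|^3\le v_e$ by the Cauchy–Schwarz inequality. The variables $g^\top\phi^s$ are independent standard normals, so

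$$
\sum_{e,f}h_{ef}g_eg_f=\sum_{s=1}^k(g^\top\phi^s)^2\sim\chi_k^2.
$$

In view of (7), we must compare this quadratic form with the same form in $\bar a$.

For $\zeta=\bar a$ or $\zeta=g$, the diagonal part $\sum_e h_{ee}\zeta_e^2$ has mean $k$ and variance at most $\sum_e v_eh_{ee}^2\le\eta k$. Replacing it by $k$ changes each of the two characteristic functions by at most $|t|\eta^{1/2}$. What remains is

$$
W(\zeta)=(2k)^{-1/2}\sum_{e\ne f}h_{ef}\zeta_e\zeta_f.
$$

Change the coordinates of $\zeta$ from $\bar a$ to $g$, one at a time. At the step for coordinate $e$, write

$$
W=U+\zeta_eS,\qquad S=(2/k)^{1/2}\sum_{f\ne e}h_{ef}\zeta_f,
$$

where $(U,S)$ is independent of $(\bar a_e,g_e)$. By (6), applied with coordinate $e$ set to zero, $\mathbb E|S|^3\le(\mathbb ES^4)^{3/4}\le8(h_{ee}/k)^{3/2}$.

Expand $\exp(\mathrm it\zeta_eS)$ to second order. The first two moments of $\bar a_e$ and $g_e$ agree, so this step changes $\mathbb E\exp(\mathrm itW)$ by at most

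$$
\frac{|t|^3}{6}\big(\mathbb E|\bar a_e|^3+\mathbb E|g_e|^3\big)\,\mathbb E|S|^3\le3|t|^3\eta^{1/2}k^{-3/2}\,v_eh_{ee}.
$$

By (4), these bounds sum to $3|t|^3(\eta/k)^{1/2}\le3|t|^3\eta^{1/2}$. ∎

### 5.3 Proofs for Theorem 2

For fixed $k$, an error of order $b_n$ is too large. We therefore apply Lemma 2 once more, now starting from the restricted MLE. Let $H$ be the orthogonal complement of $M_0$ in $M$.

**Lemma 5.** *Under the conditions of Theorem 2, $\sum_e v_e|\phi_e|=O\big((nb_n)^{1/2}\big)$ uniformly over unit vectors $\phi\in H$.*

*Proof of Theorem 2.* Let $x=x^{M_0}$, and let $y$ maximize $F$ on $M_0$. By Lemma 3, $y$ exists with probability tending to one, $\|y\|_\infty=o_p(1)$ and $\|y-x\|^2=O_p(b_n)$.

Let $\phi$ be a member of an orthonormal basis $\phi^1,\dots,\phi^k$ of $H$. Since $\langle y,\phi\rangle=0$, inequality (3) gives, with probability tending to one,

$$
|\nabla F(y)^\top\phi-\bar a^\top\phi|\le2\sum_e v_ex_e^2|\phi_e|+2\|\phi\|_\infty\|y-x\|^2.
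$$

By Lemma 5, the first term on the right has mean $O(\eta(nb_n)^{1/2})$. By Lemma 1, the second is $O_p(\eta^{1/2}b_n)$. Both are therefore $O_p((b_n^3/n)^{1/2})=o_p(1)$.

Now apply Lemma 2 on the space $M$ at the point $y$. We have $\nabla F(y)^\top u=0$ for $u\in M_0$, and each $\bar a^\top\phi^s$ has mean zero and variance one. Hence

$$
\delta^2=\sum_{s=1}^k\{\nabla F(y)^\top\phi^s\}^2=\|x^H\|^2+o_p(1)=O_p(1).
$$

It follows that $\varepsilon=o_p(1)$, and Lemma 2 gives $\Lambda_n=\{1+o_p(1)\}\delta^2$. Finally, $\|x^H\|^2\xrightarrow{L}\chi_k^2$ by Lemma 4. ∎

*Proof of Lemma 5.* Let $I$ be the set of pairs meeting $\{1,\dots,r\}$, and let $J$ be the set of all other pairs. Write $\phi=X\theta$, and put

$$
A^2=\sum_{e\in J}v_e\phi_e^2,\qquad B^2=\sum_{j>r}\theta_j^2.
$$

The identity $\sum_{r<i<j}(\theta_i+\theta_j)^2=(n-r-2)B^2+(\sum_{j>r}\theta_j)^2$ shows that

$$
(n-r-2)B^2\le b_nA^2. \tag{10}
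$$

The vector $u=X(0,\dots,0,\theta_{r+1},\dots,\theta_n)^\top$ lies in $M_0$ and agrees with $\phi$ on $J$. From $\langle\phi,u\rangle=0$ and $\|\phi\|=1$, we obtain

$$
A^2=-\sum_{e\in I}v_e\phi_eu_e\le\Big(\sum_{e\in I}u_e^2\Big)^{1/2}=r^{1/2}B. \tag{11}
$$

Together, (10) and (11) give $A^2\le rb_n/(n-r-2)$. By the Cauchy–Schwarz inequality,

$$
\sum_e v_e|\phi_e|\le|I|^{1/2}+|J|^{1/2}A\le(rn)^{1/2}+nA=O\big((nb_n)^{1/2}\big).\qquad∎
$$

### 5.4 Proofs for Theorem 3

Let $e$ range over individual comparisons. For a comparison between $i<j$, let $a_e$ indicate that $i$ wins, and put $(X\theta)_e=\theta_i-\theta_j$. The map $X$ is injective on $\{\theta:\theta_1=0\}$ and sends this space onto $M=X\mathbb R^n$. The log-likelihood is again described by $F$. Only Lemmas 1 and 5 used the form of $X$.

For Lemma 1, write $y_{ij}=\theta_i-\theta_j$ and use $y_{ij}=y_{ii'}+y_{i'j'}+y_{j'j}$. Every pair is compared at least once, so the same averaging gives the same bound.

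For Lemma 5, first add a constant to $\theta$ so that $\sum_{j>r}\theta_j=0$. This leaves $\phi$ unchanged. Then $\sum_{r<i<j}(\theta_i-\theta_j)^2=(n-r)B^2$, so (10) still holds, and the vector $u$ still lies in $M_0$. The bounds for $\sum_{e\in I}u_e^2$, $|I|$ and $|J|$ each acquire a factor of at most $K$, which does not change the conclusion. ∎
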